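\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corol}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{ex}{Example}

\numberwithin{equation}{section}

\title{Smooth plane curves over $\Q$ with many rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
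For every large $d$ we construct infinitely many smooth plane curves of degree $d$ over $\Q$ with at least
$d^2+(1+o(1))\,d\,(\log d/\log\log d)^2$ rational points. The same lower bound holds for the Mordell--Weil rank of their Jacobians. The previous record, due to Rodr\'iguez Villegas, Voloch and Zagier, was $d^2+6d$ points for $d$ divisible by $6$. The curves are built from orbits of Weyl groups. We also give examples of moderate degree and applications to integral points and to curves over $\Q(t)$.
\end{abstract}

\subjclass[2020]{11G30, 14G05, 14H50}
\keywords{Plane curves, rational points, rank, Jacobians, Weyl groups.}

\maketitle

\section{Introduction}

Let
\begin{equation}\label{curve}
C\colon f(x_0,x_1,x_2)=0
\end{equation}
be a smooth projective plane curve of degree $d\geq4$ over $\Q$, and let $J_C$ be its Jacobian. By Faltings' theorem the set $C(\Q)$ is finite. Caporaso, Harris and Mazur \cite{CHM97} showed that Lang's conjecture on varieties of general type would bound its size in terms of $d$ alone.

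This paper concerns the opposite problem of making $C(\Q)$ and the rank of $J_C(\Q)$ as large as possible. Let $N(d)$ be the supremum of the integers $N$ such that infinitely many curves \eqref{curve}, pairwise non-isomorphic over $\overline\Q$, have at least $N$ rational points. Two general unions of $d$ rational lines span a pencil with $d^2$ rational base points, so $N(d)\geq d^2$. Over a number field that is allowed to grow with $d$ one can reach $3d^2$ points, by taking plane sections of surfaces with many lines (see \cite{CHM95,BS}), but this uses roots of unity.

Over $\Q$ the known gains over $d^2$ are much smaller. Rodr\'iguez Villegas and Voloch \cite{RV} found absolutely irreducible polynomials of degree $d$ and small height with $d^2+2d+3$ integral zeros. Together with Zagier \cite{RVZ} they then constructed smooth curves with $d^2+6d$ rational points for $d$ divisible by $6$, and to our knowledge this has remained the record. The analogous records for curves of given genus $g$ come from hyperelliptic curves, which have $8g+O(1)$ points and rank $4g+O(1)$ in the constructions of Mestre, Shioda and Suresh (see \cite{Sh,Su}). Hyperelliptic curves of genus at least $2$ have no smooth plane model.

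We show that the constant $6$ can be replaced by an arbitrarily large one, in all large degrees, and that nearly all of the points can be made independent in the Jacobian.

\begin{theo}\label{main}
Let $m\geq2$ and $d\geq (m^2+2)\,2^m\,m!$ be integers. Then there are infinitely many smooth plane curves $C$ of degree $d$ over $\Q$, pairwise non-isomorphic over $\overline\Q$, such that
$$
\#C(\Q)\geq d^2+m^2d\qquad\text{and}\qquad \rank J_C(\Q)\geq (d+m^2)(d-2)+1 .
$$
\end{theo}

The largest $m$ allowed for a given $d$ is asymptotic to $\log d/\log\log d$, so we obtain the following.

\begin{corol}\label{asym}
As $d\to\infty$ we have
$$
N(d)\geq d^2+(1+o(1))\,d\left(\frac{\log d}{\log\log d}\right)^2 .
$$
In particular $N(d)$ is not $d^2+O(d)$. The same holds with the rank of the Jacobian in place of the number of points.
\end{corol}

\begin{remark}
The improvement is in the order of magnitude of $N(d)-d^2$. We do not improve the leading term, and we do not know whether $\limsup N(d)/d^2>1$.
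\end{remark}

The idea is as follows. Take two products $P,Q$ of $D$ rational linear forms which meet in $D^2$ distinct points, and suppose that $P-Q$ is divisible by $k$ further linear forms. Each of these $k$ lines contains $D$ of the points. The residual curve has degree $d=D-k$ and contains the other $D^2-kD=d^2+kd$ points.

Dually, we need two sets of $D$ points with the same projections along $k$ directions. In discrete tomography such pairs are called switching components. Alternate vertices of polygons and polyhedra with reflection symmetry are classical examples (see \cite[Chapter 2]{Ga}), and the link with the Prouhet--Tarry--Escott problem is studied in \cite{AT}. Rational switching components of size polynomial in $k$ exist \cite{AL}. However, collinear points make the $D^2$ intersections collide, so we need configurations with no three points on a line. The even and odd halves of an orbit of a Weyl group have this property, because they lie on a sphere. Gluing two orbits along a face gives enough different sizes to reach every large degree. We combine many such configurations, each with its own variable, and this makes both the smoothness and the independence of the points easy to check.

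Theorem~\ref{main} is proved in Section~\ref{sproof}. We construct the configurations in Section~\ref{sblocks} and attach a hypersurface to them in Section~\ref{shyp}. Its plane sections are studied in Section~\ref{ssect}, the relations among their rational points in Section~\ref{srel}, and the proof is completed in Section~\ref{send}. Section~\ref{sappl} contains the examples and applications.

\section{Proof of Theorem~\ref{main}}\label{sproof}

\subsection{Blocks}\label{sblocks}
Let $V$ be a $\Q$-vector space of dimension $m$ with a positive definite inner product. Let $\Phi$ be a reduced root system spanning $V$, not necessarily irreducible, with $k\geq2$ positive roots. We write $W$ for its Weyl group, $W^+$ and $W^-$ for the sets of elements of determinant $1$ and $-1$, and $W_v$ for the stabilizer of $v\in V$. A vector is \emph{regular} if its stabilizer is trivial.

We regard the elements of $V$ as linear forms in variables $X=(X_1,\dots,X_m)$, and for a finite set $A\subset V$ we put
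$$
\Delta=\prod_{\alpha>0}\alpha\in\Q[X],\qquad P_A(X,T)=\prod_{a\in A}(T-a)\in\Q[X,T].
$$
We use two standard facts (see \cite[Chapter VI]{Bo}). First, every reflection in $W$ is the reflection $s_\alpha$ along some root $\alpha$. Second, if $\rho$ is half the sum of the positive roots, then Weyl's denominator formula
\begin{equation}\label{weyl}
\sum_{w\in W}\det(w)\,e^{w\rho}=\prod_{\alpha>0}\big(e^{\alpha/2}-e^{-\alpha/2}\big)
\end{equation}
holds in $\Q[[X]]$.

\begin{defin}\label{block}
A \emph{block} of size $n\geq1$ is a pair $(A,B)$ of disjoint subsets of $V$, each with $n$ elements, such that
\begin{itemize}
\item[(i)] no three points of $A\cup B$ lie on an affine line;
\item[(ii)] $\Delta$ divides $P_A-P_B$.
\end{itemize}
Two points $a\in A$ and $b\in B$ are \emph{neighbours} if $a-b$ is proportional to a root.
\end{defin}

\begin{lemma}\label{neigh}
Let $(A,B)$ be a block. For every $a\in A$ and every positive root $\alpha$ there is exactly one $b\in B$ with $a-b\in\Q\alpha$. The same holds with $A$ and $B$ exchanged. In particular every point has exactly $k$ neighbours, and the block has size at least $k$.
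\end{lemma}
\begin{proof}
By (ii), $P_A$ and $P_B$ have the same roots in the domain $\Q[X]/(\alpha)$, so $b$ exists. It is unique by (i). Distinct positive roots are not proportional, so they give distinct neighbours.
\end{proof}

For a root $\alpha$, the map $w\mapsto s_\alpha w$ is a bijection from $W^+$ to $W^-$, and $s_\alpha wc\equiv wc$ modulo $\alpha$ for all $c\in V$. Since the positive roots are pairwise coprime in $\Q[X]$, it follows that
\begin{equation}\label{cong}
\prod_{w\in W^+}(T-wc)\equiv\prod_{w\in W^-}(T-wc)\pmod\Delta .
\end{equation}
For the same reason $\Delta$ divides $\pi_j(c):=\sum_{w\in W}\det(w)(wc)^j$ for all $j\geq0$.

\begin{lemma}\label{orbit}
Let $\Sigma\subset V$ be a finite set of non-zero vectors, none of which is proportional to a root. For all $c$ in a non-empty Zariski open subset of $V$, the pair $(A,B)=(W^+c,W^-c)$ is a block of size $|W|/2$ with the following properties.
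\begin{itemize}
\item[(a)] The quotient $R=(P_B\,\partial_TP_A-P_A\,\partial_TP_B)/\Delta$ is a polynomial whose leading coefficient with respect to $T$ is a non-zero rational number.
\item[(b)] No difference of two distinct points of $A\cup B$ is proportional to a vector of $\Sigma$.
\end{itemize}
\end{lemma}
\begin{proof}
If $c$ is regular, then the points $wc$ are distinct and lie on a sphere, so no three are collinear. Together with \eqref{cong} this shows that $(A,B)$ is a block.

The quotient $R$ is a polynomial because $P_A\equiv P_B$ modulo $\Delta$ and $\Delta$ does not involve $T$. The form $\pi_j(c)$ has degree $j$ in $X$ and is divisible by $\Delta$. So $\pi_j(c)=0$ for $j<k$, and $\pi_k(c)=\kappa(c)\Delta$ for a polynomial function $\kappa\colon V\to\Q$. By \eqref{weyl} we have $\kappa(\rho)=k!$, so $\kappa$ is not identically zero. Expanding in powers of $1/T$ gives
$$
\frac{\Delta R}{P_AP_B}=\sum_{w\in W}\frac{\det(w)}{T-wc}=\sum_{j\geq k}\frac{\pi_j(c)}{T^{j+1}} .
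$$
Hence, when $\kappa(c)\neq0$, the leading coefficient of $R$ is $\kappa(c)$. This proves (a).

Let $w\neq w'$ and $\delta\in\Sigma$. The vectors $c$ with $(w-w')c\in\Q\delta$ form a subspace of $V$. If this subspace were all of $V$, then the isometry $w'w^{-1}$ would be the reflection along $\delta$, and $\delta$ would be proportional to a root. So (b) holds outside finitely many proper subspaces.
\end{proof}

The next lemma provides blocks of other sizes.

\begin{lemma}\label{glue}
For every non-zero $v\in V$ there is a block of size $|W|-|W_v|$.
\end{lemma}
\begin{proof}
Since $\Phi$ spans $V$, we have $W_v\neq W$. For $(c,\mu)\in V\times\Q$ and $w\in W$ put
$$
y_w=wc,\qquad z_w=w(c+\mu v)-\mu v=y_w+\mu(wv-v),
$$
and let
\begin{align*}
A&=\{y_w: w\in W^+\setminus W_v\}\cup\{z_w:w\in W^-\setminus W_v\},\\
B&=\{y_w: w\in W^-\setminus W_v\}\cup\{z_w:w\in W^+\setminus W_v\}.
\end{align*}
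We claim that for general $(c,\mu)$ the $2(|W|-|W_v|)$ listed points are distinct and no three of them are collinear. Each coincidence and each collinearity is a closed condition on $(c,\mu)$, so it is enough to show that none of them holds identically.

If $c$ and $c+\mu v$ are regular, then the $y_w$ are distinct points of a sphere, and so are the $z_w$. An equality $y_u=z_w$ with $w\notin W_v$ does not hold identically, since $z_w$ depends on $\mu$ and $y_u$ does not.

Suppose that $y_u,y_{u'},z_w$ are collinear for all $(c,\mu)$, where $u\neq u'$ and $u,u',w\notin W_v$. For regular $c$, the line through $y_u$ and $y_{u'}$ then contains $y_w+\mu(wv-v)$ for all $\mu$. Taking $\mu=0$ shows that $w\in\{u,u'\}$, say $w=u$. The line has direction $uv-v$, so $(u-u')c\in\Q(uv-v)$ for all regular $c$, and hence for all $c$. Therefore $u'u^{-1}$ is the reflection along $uv-v$. This reflection exchanges $uv$ and $v$, because they have the same length. So $u'v=v$, a contradiction.

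The substitution $(c,\mu)\mapsto(c+\mu v,-\mu)$ exchanges $y_w$ and $z_w$ up to a common translation. It reduces the case of two $z$'s and one $y$ to the previous case, and the claim follows.

Now apply \eqref{cong} to $c$, and also to $c+\mu v$ with $T$ replaced by $T+\mu v$. This gives
$$
\prod_{w\in W^+}(T-y_w)\prod_{w\in W^-}(T-z_w)\equiv\prod_{w\in W^-}(T-y_w)\prod_{w\in W^+}(T-z_w)\pmod\Delta .
$$
Since $y_w=z_w$ for $w\in W_v$, the two sides are $GP_A$ and $GP_B$ with $G=\prod_{w\in W_v}(T-y_w)$. As $G$ is coprime to $\Delta$, condition (ii) holds.
\end{proof}

We shall deduce Theorem~\ref{main} from the following statement, which is valid for any $\Phi$ as above.

\begin{theo}\label{general}
Let $s\geq4$, let $n_1=n_2=n_3=|W|/2$, and let $n_4,\dots,n_s$ be sizes of blocks. Put $d=n_1+\dots+n_s-k$. Then there are infinitely many smooth plane curves $C$ of degree $d$ over $\Q$, pairwise non-isomorphic over $\overline\Q$, such that
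$$
\#C(\Q)\geq d^2+kd\qquad\text{and}\qquad\rank J_C(\Q)\geq(d+k)(d-2)+1.
$$
\end{theo}

\subsection{A hypersurface with many linear subspaces}\label{shyp}
We keep the notation of Theorem~\ref{general} and put $D=d+k$. By Lemma~\ref{neigh} we have $d\geq3k\geq6$.

Fix blocks $(A_i,B_i)$ of size $n_i$ for $4\leq i\leq s$. Then choose $(A_3,B_3)$, $(A_2,B_2)$ and $(A_1,B_1)$ in turn by Lemma~\ref{orbit}. At each step, let $\Sigma$ consist of those differences of two distinct points of a previously chosen block which are not proportional to a root. This ensures the following.
\begin{itemize}
\item[($*$)] Let $j\leq3$ and $i\neq j$. If a difference of two distinct points of block $i$ is proportional to a difference of two distinct points of block $j$, then it is proportional to a root.
\end{itemize}

Let $n=m+s$, and take coordinates $X_1,\dots,X_m,T_1,\dots,T_s$ on $\Aff^n$. Consider the two sets of $D$ linear forms
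$$
\cA=\{T_i-a: 1\leq i\leq s,\ a\in A_i\},\qquad \cB=\{T_i-b: 1\leq i\leq s,\ b\in B_i\}.
$$
We say that the forms involving $T_i$ \emph{belong to block $i$}. By condition (ii),
\begin{equation}\label{defF}
F=\frac1\Delta\bigg(\prod_{L\in\cA}L-\prod_{M\in\cB}M\bigg)
\end{equation}
is a non-zero homogeneous polynomial of degree $d$ with rational coefficients.

We call a pair $(L,M)\in\cA\times\cB$ \emph{admissible} unless $L=T_i-a$ and $M=T_i-b$ for two neighbours $a,b$ of the same block $i$. By Lemma~\ref{neigh}, every form lies in exactly $d$ admissible pairs. So there are $Dd=d^2+kd$ admissible pairs.

\begin{lemma}\label{restr}
Any three distinct forms of $\cA\cup\cB$ are linearly independent. Moreover, for every $L\in\cA$ there is $\lambda\in\Q^\times$ such that
\begin{equation}\label{FmodL}
F\equiv\lambda\prod_{M:\ (L,M)\text{ admissible}}M\pmod L,
\end{equation}
and the same holds with $\cA$ and $\cB$ exchanged.
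\end{lemma}
\begin{proof}
For three forms of one block, independence is condition (i). Otherwise one of the three forms involves a variable $T_i$ which is absent from the other two, and these two are not proportional.

Let $L=T_i-a$. Modulo $L$ we have $\Delta F\equiv-\prod_{M\in\cB}M$ and $T_i-b\equiv a-b$. By Lemma~\ref{neigh}, the product of $a-b$ over the neighbours $b$ of $a$ is a non-zero rational multiple of $\Delta$. The quotient of the polynomial ring by $L$ is a domain in which $\Delta\neq0$, so we can cancel $\Delta$.
\end{proof}

In particular $F$ vanishes on the subspace $L=M=0$ for every admissible pair. Let $S\subset\Aff^n$ be the closed cone of points at which either three distinct forms of $\cA\cup\cB$ vanish, or $F$ and all its partial derivatives vanish.

\begin{prop}\label{sing}
The cone $S$ has codimension at least $3$ in $\Aff^n$.
\end{prop}
\begin{proof}
By Lemma~\ref{restr}, the locus where three of the forms vanish has codimension $3$. Let $q$ be a point at which $F$ and all its partial derivatives vanish. If some $L\in\cA$ vanishes at $q$, then the restriction of $F$ to the hyperplane $L=0$ vanishes to order at least $2$ at $q$. By \eqref{FmodL}, two forms of $\cB$ vanish at $q$ as well, so $q$ lies in the locus above. The same argument applies if a form of $\cB$ vanishes at $q$.

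Now assume that no form of $\cA\cup\cB$ vanishes at $q$. For $i\leq3$, let $R_i$ be the polynomial of Lemma~\ref{orbit}(a) for block $i$. Differentiating \eqref{defF} gives the identity of rational functions
$$
\frac{\partial}{\partial T_i}\bigg(\frac F{\prod_{\cB}M}\bigg)=\frac{\prod_{\cA}L}{\prod_{\cB}M}\cdot\frac{R_i(X,T_i)}{P_{A_i}(X,T_i)\,P_{B_i}(X,T_i)} .
$$
Both sides are regular at $q$, even if $\Delta(q)=0$, and the left side vanishes there. Hence $q$ satisfies
$$
R_1(X,T_1)=R_2(X,T_2)=R_3(X,T_3)=0 .
$$
By Lemma~\ref{orbit}(a), for each value of $X$ these equations leave finitely many values of $(T_1,T_2,T_3)$. So they define a set of codimension at least $3$.
\end{proof}

\subsection{Plane sections}\label{ssect}
Let $U=(\Aff^n)^3$. For $p=(p_0,p_1,p_2)\in U$ and $x=(x_0,x_1,x_2)$, put $e(p,x)=x_0p_0+x_1p_1+x_2p_2$. Define
$$
\cC=\{(p,x)\in U\times\PP^2: F(e(p,x))=0\},
$$
and let $C_p\subset\PP^2$ be the fibre of $\cC$ over $p$. For fixed $x\neq0$ the map $p\mapsto e(p,x)$ is linear and surjective. Hence $e\colon U\times(\Aff^3\setminus\{0\})\to\Aff^n$ is a smooth morphism.

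For an admissible pair $(L,M)$, let $\cP_{L,M}\subset\cC$ be defined by $L\circ e=M\circ e=0$. It is a vector bundle over $\PP^2$, so it is smooth and irreducible, and it has codimension $2$ in $U\times\PP^2$.

\begin{lemma}\label{smooth}
There is a non-empty open set $U_0\subset U$ such that, for $p\in U_0$, the curve $C_p$ is smooth of degree $d$, the fibre of each $\cP_{L,M}$ over $p$ is a single point $P_{L,M}(p)$, and these $d^2+kd$ points are distinct. They are rational if $p$ is rational.
\end{lemma}
\begin{proof}
By Proposition~\ref{sing} and the smoothness of $e$, the set of $(p,x)\in U\times\PP^2$ with $e(p,x)\in S$ has dimension at most $\dim U-1$. Remove the closure of its image from $U$, together with the points $p$ for which $F(e(p,x))$ vanishes identically in $x$. Over what remains, the total space $\cC$ is non-singular. By generic smoothness in characteristic $0$, the curve $C_p$ is smooth for $p$ in a smaller non-empty open set $U_0$.

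For $p\in U_0$, no three of the forms of $\cA\cup\cB$ pull back to forms with a common zero on $\PP^2$. So they pull back to equations of distinct lines, no three of which are concurrent. The remaining assertions follow.
\end{proof}

We shall also need some singular sections. Let $L_1,L_2\in\cA$ and $M_1,M_2\in\cB$. We call $(L_1,L_2,M_1,M_2)$ a \emph{good quadruple} in each of the following two cases:
\begin{itemize}
\item[(I)] the four forms belong to four different blocks;
\item[(II)] $(L_1,M_1)$ is an admissible pair belonging to a single block $i$, and $L_2,M_2$ belong to two different blocks with indices in $\{1,2,3\}\setminus\{i\}$.
\end{itemize}
In both cases the four forms are linearly independent and the four pairs $(L_i,M_j)$ are admissible.

\begin{lemma}\label{nodal}
For every good quadruple there is $p\in U(\Q)$ with the following properties.
\begin{itemize}
\item[(a)] The forms of $\cA\cup\cB$ which vanish at $p_0$ are exactly $L_1,L_2,M_1,M_2$.
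\item[(b)] The curve $C_p$ is geometrically integral of degree $d$, and its only singularity is a node at $(1:0:0)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $Q\subset\Aff^n$ be the subspace on which the four forms vanish. We first check that neither $\Delta$ nor any other form of $\cA\cup\cB$ vanishes identically on $Q$.

A form whose block contains none of the four involves a variable $T_j$ which is unconstrained on $Q$. Any other form restricts on $Q$ to the difference between two distinct points of its block, one of which corresponds to a form of the quadruple. In case (I) the coordinates $X$ are unconstrained on $Q$, and there is nothing more to prove. In case (II), write $L_1=T_i-a$ and $M_1=T_i-b$. Then the only constraint on $X$ is $a-b=0$. The vector $a-b$ is not proportional to a root, since $(L_1,M_1)$ is admissible. It is not proportional to $a-a'$ for a third point $a'$ of block $i$, by condition (i). It is not proportional to a difference in the block of $L_2$ or of $M_2$, by ($*$). This proves the assertion.

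Choose $p_0\in Q(\Q)$ at which $\Delta$ and all the other forms are non-zero. Then (a) holds, and
$$
F=uL_1L_2-u'M_1M_2
$$
for rational functions $u,u'$ which are regular and non-zero at $p_0$. So the Taylor expansion of $F$ at $p_0$ begins with a quadratic form of rank $4$. For general $p_1,p_2$ this form is non-degenerate on the span of $p_1$ and $p_2$, and $C_p$ has a node at $(1:0:0)$.

With $p_0$ fixed, the map $(p_1,p_2,x)\mapsto e(p,x)$ is still smooth where $(x_1,x_2)\neq(0,0)$. The argument of Lemma~\ref{smooth} therefore shows that $C_p$ is smooth away from $(1:0:0)$ for general $p_1,p_2$, which we may take to be rational. In particular $C_p$ is reduced. If it were the union of two curves of degrees $d_1,d_2\geq1$, these would meet only at the node, and transversally. B\'ezout's theorem would give $d_1d_2=1$, which is impossible since $d>2$.
\end{proof}

\subsection{Relations among the points}\label{srel}
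Let $K=\Q(U)$ and let $C_K$ be the generic fibre of $\cC\to U$. By Lemma~\ref{smooth} it is a smooth plane curve of degree $d$, with distinct points $P_{L,M}\in C_K(K)$ indexed by the admissible pairs. A \emph{relation} is a family of integers $\nu(L,M)$ such that $\sum\nu(L,M)P_{L,M}$ is a principal divisor on $C_K$. We constrain relations by means of the familiar fact that a plane in the cone $y_1y_2=y_3y_4$ has no non-zero multiple which is Cartier at the vertex.

\begin{lemma}\label{local}
For every relation $\nu$ and every good quadruple we have
\begin{equation}\label{four}
\nu(L_1,M_1)+\nu(L_2,M_2)=\nu(L_1,M_2)+\nu(L_2,M_1).
\end{equation}
\end{lemma}
\begin{proof}
Let $U'\subset U$ be the open set where $F(e(p,x))$ is a non-zero absolutely irreducible form in $x$, and let $\cC'$ be the part of $\cC$ over $U'$. The morphism $\cC'\to U'$ is flat with geometrically integral fibres, so $\cC'$ is integral. It is a hypersurface in $U'\times\PP^2$, and by Proposition~\ref{sing} its singular locus has codimension at least $2$ in $\cC'$. Hence $\cC'$ is normal, by Serre's criterion.

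Let $f$ be a function on $C_K$ with divisor $\sum\nu(L,M)P_{L,M}$. On $\cC'$, the divisor of $f$ is the sum of $\sum\nu(L,M)\cP_{L,M}$ and a combination of prime divisors which do not dominate $U'$. Such a prime divisor lies over the zero set of an irreducible polynomial $h$ on $U$. The scheme-theoretic preimage of this zero set in $\cC'$ is integral, because $\cC'\to U'$ is flat with geometrically integral fibres. So the prime divisor equals $\dv(h)$. After multiplying $f$ by an element of $K^\times$, we may therefore assume that
$$
\dv(f)=\sum\nu(L,M)\cP_{L,M}\qquad\text{on }\cC'.
$$

Take $p$ as in Lemma~\ref{nodal}. Then $p\in U'$, and we work in the local ring $\mathcal O$ of $\cC'$ at the point $\xi=(p,(1:0:0))$. The only divisors $\cP_{L,M}$ through $\xi$ are the four divisors $\cP_{ij}:=\cP_{L_i,M_j}$. By Lemma~\ref{restr}, in the chart $x_0=1$ near $\xi$ we have
$$
\dv(L_i\circ e)=\cP_{i1}+\cP_{i2},\qquad \dv(M_j\circ e)=\cP_{1j}+\cP_{2j}.
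$$
So $\cP_{11}=\cP_{22}=-\cP_{12}=-\cP_{21}$ in the divisor class group of $\mathcal O$. It follows that $r\cP_{11}$ is principal, where $r$ is the difference of the two sides of \eqref{four}.

Suppose that $r\neq0$. Since $\mathcal O$ is normal, there is an element of $\mathcal O$ whose zero set is exactly $\cP_{11}$. By Krull's principal ideal theorem, $\cP_{11}\cap\cP_{22}$ has codimension at most $1$ in $\cP_{22}$ at $\xi$. But this codimension is $2$, because the four forms are linearly independent and $e$ is smooth. Hence $r=0$.
\end{proof}

\begin{prop}\label{rank}
The differences of the points $P_{L,M}$ generate a subgroup of rank at least $D(d-2)+1$ in the Jacobian of $C_K$.
\end{prop}
\begin{proof}
Let $\nu$ be a relation. We show that there are integers $\beta_L$ $(L\in\cA)$ and $\beta_M$ $(M\in\cB)$ such that
\begin{equation}\label{split}
\nu(L,M)=\beta_L+\beta_M\qquad\text{for all admissible }(L,M).
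\end{equation}

Let $M,M'\in\cB$. For $L$ in a block containing neither $M$ nor $M'$, put
$$
\gamma_L(M,M')=\nu(L,M)-\nu(L,M').
$$
We claim that any two choices $L,L'$ give the same value. Assume first that $M$ and $M'$ belong to different blocks. If $L$ and $L'$ also belong to different blocks, the claim is \eqref{four} for a quadruple of type (I). If they belong to the same block, we compare both with a form $L''$ from a fourth block, which exists since $s\geq4$. Now assume that $M$ and $M'$ belong to the same block. Choose $M''$ in a block containing none of $M,L,L'$. Then the claim follows from the first case and the identity $\gamma_L(M,M')=\gamma_L(M,M'')-\gamma_L(M',M'')$.

We may thus write $\gamma(M,M')$ for the common value. Given $M,M',M''$, there is a form $L$ outside their blocks, so $\gamma(M,M')+\gamma(M',M'')=\gamma(M,M'')$. Fix $M_0\in\cB$ and put $\beta_M=\gamma(M,M_0)$. For each $L$, the integer $\beta_L:=\nu(L,M)-\beta_M$ is then the same for all $M$ outside the block of $L$. This proves \eqref{split} when $L$ and $M$ belong to different blocks. An admissible pair within one block can be completed to a quadruple of type (II), in which each of the other three pairs involves two different blocks. So \eqref{four} gives \eqref{split} for this pair too.

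The families of the form \eqref{split} form a group of rank at most $2D-1$, since adding $1$ to every $\beta_L$ and $-1$ to every $\beta_M$ does not change $\nu$. A relation also has degree $0$, and the constant family $\nu=1$ does not. So the group of relations has rank at most $2D-2$. The divisors of degree $0$ supported on the points $P_{L,M}$ form a group of rank $Dd-1$. Its image in the Jacobian therefore has rank at least $Dd-1-(2D-2)$.
\end{proof}

\subsection{Proofs of Theorems~\ref{main} and \ref{general}}\label{send}
We use N\'eron's specialization theorem \cite[Section 11.1]{Se}: if $J$ is an abelian variety over $K=\Q(t_1,\dots,t_r)$, then the set of $t\in\Q^r$ at which the specialization map $J(K)\to J_t(\Q)$ is undefined or not injective is thin. By Hilbert's irreducibility theorem, the complement of a thin subset of $\Q^r$ is Zariski dense \cite[Chapter 9]{Se}.

\begin{proof}[Proof of Theorem~\ref{general}]
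Apply N\'eron's theorem to the Jacobian of $C_K$. By Lemma~\ref{smooth} and Proposition~\ref{rank}, there is a Zariski dense set $H\subset U_0(\Q)$ such that, for $p\in H$, the smooth curve $C_p$ satisfies both inequalities of the theorem.

Let $g=(d-1)(d-2)/2$, and let $U''\supset U_0$ be the open subset of $U$ where $C_p$ is geometrically integral and has at worst nodes. Over $U''$ we have a family of stable curves of genus $g$, and hence a morphism $U''\to\overline M_g$. Its image meets $M_g$ by Lemma~\ref{smooth}, and meets the boundary by Lemma~\ref{nodal}. So it is not constant. Since $U''$ is irreducible, the dense set $H$ is not contained in finitely many fibres. Thus the curves $C_p$ with $p\in H$ fall into infinitely many isomorphism classes over $\overline\Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Phi$ be of type $B_m$. Then $W$ is the group of signed permutations of the coordinates of $V=\Q^m$, and $k=m^2$. Put $h_j=2^jj!$, so that $|W|=h_m$. For $0\leq j<m$, the vector $(0,\dots,0,1,2,\dots,m-j)$ with $j$ zeros has a stabilizer of order $h_j$. By Lemma~\ref{glue} there is a block of size $h_m-h_j$.

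Let $D=d+m^2$, and choose $0\leq r<h_m$ with $r\equiv-D$ modulo $h_m$. Since $h_0=1$ and $h_{j+1}/h_j=2j+2$, we can write
$$
r=\sum_{j=0}^{m-1}r_jh_j\qquad\text{with}\qquad0\leq r_j\leq2j+1 .
$$
In particular $\sum_jr_j\leq m^2$. The integer
$$
D-\sum_{j=0}^{m-1}r_j(h_m-h_j)=D+r-h_m\sum_{j=0}^{m-1}r_j
$$
is divisible by $h_m$, and it is at least $2h_m$ because $d\geq(m^2+2)h_m$. So it is a sum of at least four copies of $|W|/2$. We take that many blocks of size $|W|/2$, together with $r_j$ blocks of size $h_m-h_j$ for each $j$. Their sizes add up to $d+k$, and Theorem~\ref{general} applies.
\end{proof}

\section{Applications: moderate degrees, integral points, curves over $\Q(t)$}\label{sappl}

\subsection{Moderate degrees}
The lower bound on $d$ in Theorem~\ref{main} is there to cover every residue class. If we use only orbits, then Theorem~\ref{general} gives $N(d)\geq d^2+kd$ for $d=s|W|/2-k$ and all $s\geq4$. Some cases are listed below.
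$$
\begin{array}{c|c|c|c}
\Phi&d&\text{smallest }d&\text{number of points}\\\hline
G_2&6s-6&18&d^2+6d\\
G_2\times A_1&12s-7&41&d^2+7d\\
B_3&24s-9&87&d^2+9d\\
G_2\times G_2&72s-12&276&d^2+12d\\
B_4&192s-16&752&d^2+16d\\
F_4&576s-24&2280&d^2+24d
\end{array}
$$
The first row has the same count as \cite{RVZ}, and the other rows exceed it.

\begin{ex}
Let $\Phi$ be of type $B_3$. For $c=(c_1,c_2,c_3)$ put
$$
P_c^{\pm}(X,T)=\prod\big(T-\epsilon_1c_{\sigma(1)}X_1-\epsilon_2c_{\sigma(2)}X_2-\epsilon_3c_{\sigma(3)}X_3\big),
$$
where the product is over the permutations $\sigma$ and the signs $\epsilon_i$ with $\epsilon_1\epsilon_2\epsilon_3\sgn(\sigma)=\pm1$. Take general $c^{(1)},\dots,c^{(4)}\in\Q^3$. Then
$$
\frac{\prod_{i=1}^4P^+_{c^{(i)}}(X,T_i)-\prod_{i=1}^4P^-_{c^{(i)}}(X,T_i)}{X_1X_2X_3(X_1^2-X_2^2)(X_1^2-X_3^2)(X_2^2-X_3^2)}
$$
is a form of degree $87$ in seven variables. Substituting general rational linear forms in $x_0,x_1,x_2$ for these variables gives a smooth plane curve with at least $8352$ rational points. Outside a thin set of substitutions, its Jacobian has rank at least $8161$.
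\end{ex}

\subsection{Integral points}
The problem considered in \cite{RV} concerns integral zeros of polynomials. Our construction improves the count there as well, but we make no claim about the height of the polynomials.

\begin{corol}
Let $m$ and $d$ be as in Theorem~\ref{main}. There is an absolutely irreducible polynomial $f\in\Z[x,y]$ of degree $d$ with at least $d^2+m^2d$ zeros in $\Z^2$ and only finitely many zeros in $\Q^2$.
\end{corol}
\begin{proof}
Let $C$ be one of the curves of Theorem~\ref{main}. The set $C(\Q)$ is finite, so we can take a rational line which avoids it as the line at infinity. Rescale the affine coordinates so that all points of $C(\Q)$ become integral, and clear denominators in the equation.
\end{proof}

\subsection{Curves over $\Q(t)$}
The bounds are already attained in one-parameter families.

\begin{corol}
Let $m$ and $d$ be as in Theorem~\ref{main}. There is a non-isotrivial smooth plane curve of degree $d$ over $\Q(t)$ with at least $d^2+m^2d$ points over $\Q(t)$, whose Jacobian has rank at least $(d+m^2)(d-2)+1$ over $\Q(t)$.
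\end{corol}
\begin{proof}
Let $p$ be a point of the set $H$ in the proof of Theorem~\ref{general}, and let $p'$ be a point given by Lemma~\ref{nodal}. Consider the curve $C_{p+t(p'-p)}$ over $\Q(t)$. Specializing at $t=0$ shows that it is smooth, that its points $P_{L,M}$ are distinct, and that their differences generate a group of at least the stated rank. Its fibre at $t=1$ is a singular stable curve, so it is not isotrivial.
\end{proof}

\end{document}
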